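\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Mf}{\mathfrak{M}^{\bullet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ain}{A^{\mathrm{in}}}
\newcommand{\Aout}{A^{\mathrm{out}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
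\DeclareMathOperator{\dimv}{\underline{dim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\title[Exceptional collections on graded quiver varieties]{Attractor flows and exceptional collections on graded quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct full exceptional collections on projective graded Nakajima quiver varieties and on quiver Grassmannians of rigid representations. The underlying quiver may be wild, but we require the vertices where the dimension vector exceeds one to span a union of Dynkin diagrams. The collections are obtained by following the attractor flow of a quiver with potential through categories of matrix factorizations. The key step holds for all dimension vectors: a nondegenerate quiver with potential admitting a reddening sequence has no self-stable modules other than the simple ones.
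\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nakajima's graded quiver varieties \cite{Nak01a,Nak11} carry the standard modules of quantum loop algebras in their homology. They can be described through modules over mesh categories \cite{KS16}, and Canesin \cite{Can26} recently gave such a description for the graded versions of the tensor product varieties of \cite{Nak01b}. All these varieties are assembled from smooth projective pieces, namely the varieties $\Mf(v,w)$ whose framing $w$ is concentrated in one degree. Quiver Grassmannians of rigid representations form a closely related family, which plays the same role for acyclic cluster algebras.

In both families the integral cohomology is known to be free and spanned by algebraic cycles (see \cite[Section 7]{Nak01a} and \cite{CEFR21}). It is natural to ask whether this comes from a full exceptional collection in the derived category of coherent sheaves. Such collections were constructed on toric varieties by Kawamata \cite{Kaw06}, on iterated Grassmannian bundles attached to quivers by Craw \cite{Cra11}, and on certain quotients of vector spaces by groups of rank two by Halpern-Leistner--Kemboi \cite{HLK22}. Those are all GIT quotients of vector spaces. Our varieties are instead zero loci inside such quotients, and zero loci of the same shape can be elliptic curves (see Example \ref{example:cubic}).

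We call a dimension vector on a graph or a quiver \emph{almost thin} if the vertices where it is at least $2$ span a disjoint union of $\mathsf{ADE}$ Dynkin diagrams. No condition is imposed on the rest of the graph. Let $\Gamma$ be a finite graph with vertex set $I$, possibly with loops and multiple edges. Let $\widehat\Gamma$ be the graph on $I\times\Z$ with an edge between $(i,p)$ and $(j,p-1)$ for each oriented edge $i\to j$ of $\Gamma$, and an edge between $(i,p)$ and $(i,p+2)$.

\begin{thm}[Theorem \ref{thm:graded} and Corollary \ref{cor:tensor}]\label{thm:graded intro}
Let $v$ be an almost thin dimension vector on $\widehat\Gamma$. If $w$ is concentrated in one degree, then $\Dc^b(\operatorname{coh}\Mf(v,w))$ has a full exceptional collection. For arbitrary $w$, the $\Gm$-equivariant derived category of $\Mf(v,w)$ has an infinite full exceptional collection.
\end{thm}

\begin{thm}[Theorem \ref{thm:grassmannian}]\label{thm:grassmannian intro}
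Let $M$ be a rigid representation of an acyclic quiver. If $e$ or $\dimv M-e$ is almost thin, then $\Dc^b(\operatorname{coh}\Gr_e(M))$ has a full exceptional collection.
\end{thm}

The framing $w$ and the representation $M$ may be arbitrarily large. In particular, $M$ may be a regular representation of a wild quiver. We expect both theorems to hold for all dimension vectors, but we have not been able to prove this. Remark \ref{rem:missing} explains which step is missing.

For the proofs, we replace the equations by a potential $W$ on a larger quiver $Q$. The derived category then becomes a category of matrix factorizations on a moduli space of $\theta$-stable representations of dimension $d$. We move $\theta$ in the direction of $\zeta_d=\langle-,d\rangle$, where $\langle-,-\rangle$ is the skew-symmetric form of $Q$. This is the attractor flow of Donaldson--Thomas theory \cite{KoS14,AB22}. It also plays the role of the minimal model program in Kawamata's argument. At each wall, the category loses components attached to smaller dimension vectors, by results of Ballard--Favero--Katzarkov \cite{BFK19}, Halpern-Leistner \cite{HL15}, Toda \cite{Tod23} and Jiang \cite{Jia23}. What remains at the end of the flow is supported on modules that are stable for a small perturbation of $\zeta_d$. We call them \emph{attractor modules}.

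\begin{thm}[Theorem \ref{thm:attractor}]\label{thm:attractor intro}
If $(Q,W)$ is a nondegenerate quiver with potential and $Q$ has a reddening sequence, then every attractor module is simple.
\end{thm}

In particular, $(Q,W)$ is genteel in the sense of Bridgeland \cite{Bri17}. Under these hypotheses, Mou \cite{Mou19} identified the stability scattering diagram with the cluster scattering diagram, which amounts to the vanishing of the numerical invariants counting non-simple attractor modules. That vanishing would not suffice here, because we need the modules themselves to be absent. Like Mou, we study stability under mutation. The additional observation is that the dimension vector of an attractor module obeys the tropical exchange relation in its $\min$ form, which a reddening sequence turns into a contradiction.

\subsection*{Organization}
Section \ref{section:preliminaries} fixes notation and states the results we use on mutations, matrix factorizations and semiorthogonal decompositions. Theorem \ref{thm:attractor intro} is proved in Section \ref{section:attractor}. In Section \ref{section:flow}, we follow the attractor flow and obtain exceptional collections for a general quiver with potential. Section \ref{section:applications} deduces Theorems \ref{thm:graded intro} and \ref{thm:grassmannian intro}.

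\section{Preliminaries}\label{section:preliminaries}

We work over $\C$. Quivers are finite, paths are composed from right to left, and representations are finite-dimensional. The zero category has the empty full exceptional collection.

\subsection{Stability and premutation}\label{section:stability}
Let $Q$ be a quiver with $a_{ij}$ arrows from $i$ to $j$. Loops and $2$-cycles are allowed for now. We write $S_k$ for the simple representation at $k$ and $\eps_k$ for its dimension vector. For $d,e\in\Z^{Q_0}$, put
\[
\inn_k(d)=\sum_i a_{ik}d_i,\qquad \out_k(d)=\sum_j a_{kj}d_j,\qquad
\langle e,d\rangle=\sum_{i,j}(a_{ij}-a_{ji})e_id_j .
\]
Thus $\langle\eps_k,d\rangle=\out_k(d)-\inn_k(d)$.

Let $\theta$ be a real linear form on $\Z^{Q_0}$ with $\theta(d)=0$. A nonzero representation of dimension $d$ is \emph{$\theta$-semistable} (resp. \emph{$\theta$-stable}) if $\theta\geq0$ (resp. $\theta>0$) on the dimension vectors of its nonzero proper subrepresentations. We say that $\theta$ is \emph{regular} for $d$ if $\theta(e)\ne0$ whenever $0<e<d$. Here $e\leq d$ is the componentwise order, and $e<d$ means in addition that $e\neq d$.

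Suppose that $\theta$ is regular and that $d_{i_0}=1$ for some vertex $i_0$. The group $G_d=\prod_{i\ne i_0}\GL(d_i)$ acts freely on the stable locus of the representation space $R_d$. The quotient $X_\theta(Q,d)$ is a smooth quasi-projective variety \cite{Kin94}, and it depends only on the signs of the numbers $\theta(e)$ for $0<e<d$. We put $X_\theta(Q,d)=\emptyset$ if $d$ has a negative entry.

Let $k$ be a vertex without loops. The \emph{premutation} $\widetilde\mu_kQ$ has a new arrow $[ba]\colon i\to j$ for each pair of arrows $a\colon i\to k$ and $b\colon k\to j$, and each arrow $a$ incident with $k$ is replaced by an opposite arrow $a^*$. Let $\phi_k^+$ (resp. $\phi_k^-$) be the linear involution of $\Z^{Q_0}$ which replaces $d_k$ by $\inn_k(d)-d_k$ (resp. $\out_k(d)-d_k$) and fixes the other coordinates.

\begin{lemma}\label{lemma:isometry}
We have $\langle\phi_k^\pm e,\phi_k^\pm d\rangle_{\widetilde\mu_kQ}=\langle e,d\rangle_Q$.
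\end{lemma}

\begin{proof}
Write $b_{ij}=a_{ij}-a_{ji}$, and let $b'_{ij}$ be the same numbers for $\widetilde\mu_kQ$. For $i,j\neq k$, we have $b'_{ik}=-b_{ik}$ and $b'_{ij}=b_{ij}+a_{ik}a_{kj}-a_{jk}a_{ki}$. Moreover, $\phi_k^+\eps_k=-\eps_k$ and $\phi_k^+\eps_i=\eps_i+a_{ik}\eps_k$. The claim for $\phi_k^+$ follows from $-b'_{ik}=b_{ik}$ and $b'_{ij}-a_{jk}b_{ik}-a_{ik}b_{kj}=b_{ij}$. For $\phi_k^-$, reverse all arrows.
\end{proof}

\subsection{Quivers with potential and reddening sequences}\label{section:QP}
We follow the terminology of \cite{DWZ08}. A \emph{$(Q,W)$-module} is a nilpotent representation of $Q$ annihilated by the cyclic derivatives of $W$. The pair $(Q,W)$ is \emph{nondegenerate} if its quiver has no loops or $2$-cycles and this persists under all sequences of mutations. It is \emph{rigid} if every cycle is cyclically equivalent to an element of the Jacobian ideal. A reduced rigid quiver with potential is nondegenerate \cite[Corollary 8.2]{DWZ08}.

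Let $(Q,W)$ be nondegenerate and $(Q',W')=\mu_k(Q,W)$. The derived equivalences of Keller--Yang \cite[Theorem 3.2 and Corollary 5.5]{KY11} (see also \cite[Section 3]{Nag13}) restrict to equivalences of exact categories
\begin{align*}
F^+\colon\{M\mid\Hom(M,S_k)=0\}&\longrightarrow\{M'\mid\Hom(S_k,M')=0\},\\
F^-\colon\{M\mid\Hom(S_k,M)=0\}&\longrightarrow\{M'\mid\Hom(M',S_k)=0\},
\end{align*}
where $M$ runs over $(Q,W)$-modules and $M'$ over $(Q',W')$-modules. They satisfy $\dimv F^\pm M=\phi_k^\pm\dimv M$.

A sequence of mutations is \emph{reddening} if all $c$-vectors are negative at its end. We use four facts.
\begin{enumerate}[(R1)]
\item Every quiver that is mutation equivalent to a quiver with a reddening sequence has one \cite{Mul16}. Acyclic quivers have one \cite{BDP14}.
\item Adding a sink to a quiver with a reddening sequence gives a quiver with a reddening sequence \cite{CL19}.
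\item The triangle product of an acyclic quiver and a Dynkin quiver has a reddening sequence \cite{GK}.
\item Consider the cluster algebra with principal coefficients and initial cluster $(x_i)$. Let $(x'_i)$ be the cluster reached by a reddening sequence. There is a permutation $\sigma$ such that the monomial $x_{\sigma(i)}^{-1}$ occurs in the Laurent expansion of $x'_i$.
\end{enumerate}
For (R4), the final $C$-matrix is the negative of a permutation matrix \cite[Proposition 2.10]{BDP14}. Hence so is the final $G$-matrix \cite{NZ12}, and $F$-polynomials have constant term $1$ \cite[Theorem 1.7]{DWZ10}.

\subsection{Matrix factorizations}
An \emph{LG model} $(X,f)$ is a smooth quasi-projective variety with a $\Gm$-action and a function $f$ of weight one. We denote by $\MF(X,f)$ the idempotent completion of its derived category of equivariant factorizations. If the action is trivial and $f=0$, this is $\Dc^b(\operatorname{coh}X)$. We need the following properties.
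\begin{enumerate}[(MF1)]
\item Restriction to an invariant open neighbourhood of the critical locus of $f$ is an equivalence (see \cite[Proposition 1.14]{Orl04} and \cite{HLP20}). In particular, $\MF(X,f)=0$ if $f$ has no critical point.
\item Let $s$ be an invariant section of an equivariant vector bundle $\mathcal E$ on $X$, transverse to the zero section, with zero locus $Z$. Let $\Gm$ act on the total space of $\mathcal E^\vee$ so that the function $f_s$ defined by $s$ has weight one. Then $\MF(\operatorname{Tot}\mathcal E^\vee,f+f_s)\simeq\MF(Z,f|_Z)$. This is Kn\"orrer periodicity \cite{Isi13,Shi12}, \cite[Theorem 4.2]{Hir17}. The flatness of $f|_Z$ assumed in \cite{Hir17} can be arranged by taking a product with $(\mathbb A^2,uv)$.
\item The category $\MF(X,f)$ depends functorially on the $\Perf[\mathbb A^1/\Gm]$-linear category $\Perf[X/\Gm]$, and linear semiorthogonal decompositions of the latter induce semiorthogonal decompositions of the former \cite[Section 3]{HLP20}.
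\end{enumerate}

\subsection{Two semiorthogonal decompositions}
The first result is \cite[Theorem 3.5.2]{BFK19} in the case that we need (see also \cite{HL15}).

\begin{thm}\label{thm:BFK}
Let $G$ be reductive, and let $Y$ be a smooth quasi-projective $G\times\Gm$-variety covered by invariant affine open subsets. Let $f$ be a $G$-invariant function of weight one. Let $\lambda$ be a cocharacter of $G$ with centralizer $G_\lambda$, and let $Z$ be a component of its fixed locus. Suppose that $\lambda$ and $\lambda^{-1}$ define closed Kempf--Ness strata $S_+$ and $S_-$ with centre $Z$, and that $\lambda^{\pm1}$ acts with weight one on the conormal bundle of $S_\pm$ along $Z$. Suppose that $r=\operatorname{codim}S_+-\operatorname{codim}S_-$ is nonnegative.

Then $\MF([(Y\setminus S_+)/G],f)$ has a semiorthogonal decomposition into $\MF([(Y\setminus S_-)/G],f)$ and $r$ further components. Each of these is the subcategory of objects of a fixed $\lambda$-weight in $\MF([Z/G_\lambda],f)$.
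\end{thm}

For the second result, let $c\colon\Ain\to\Aout$ be a morphism of vector bundles of ranks $a$ and $b$ on an algebraic stack $\mathfrak B$. Let $\mathfrak G_m^+$ be the derived Grassmannian of rank $m$ quotients of $\Ain$ through which $c$ factors. Let $\mathfrak G_m^-$ be that of rank $m$ subbundles of $\Aout$ through which $c$ factors.

\begin{thm}[\cite{Jia23}, see also \cite{Tod23}]\label{thm:Jiang}
If $a\geq b$, then $\Perf\mathfrak G_m^+$ has a $\mathfrak B$-linear semiorthogonal decomposition into $\binom{a-b}{j}$ copies of $\Perf\mathfrak G^-_{m-j}$ for each $0\leq j\leq a-b$.
\end{thm}

Applied to the dual of $c$, this gives the same statement for $a\leq b$, with the signs $\pm$ exchanged and $b-a$ in place of $a-b$.

\section{Attractor modules}\label{section:attractor}

In this section, $(Q,W)$ is a nondegenerate quiver with potential and dimension vectors are arbitrary. For $d\in\Z^{Q_0}$, we put $\zeta_d=\langle-,d\rangle$. Notice that $\zeta_d(d)=0$.

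\begin{defn}
A $(Q,W)$-module $M$ of dimension $d$ is an \emph{attractor module} if it is $\zeta_d$-semistable and is $\theta$-stable for some $\theta$.
\end{defn}

In this case, $M$ is $(\zeta_d+t\theta)$-stable for all $t>0$.

\subsection{Behaviour under mutation}
Fix a vertex $k$ and let $(Q',W')=\mu_k(Q,W)$. The following lemma is standard (compare \cite{Nag13,Mou19}). We include the proof for completeness.

\begin{lemma}\label{lemma:stable mutation}
Let $M$ be a $\theta$-stable module. If $\pm\theta(\eps_k)>0$, then $F^\pm M$ is defined and is stable for $\theta\circ\phi_k^\pm$.
\end{lemma}

\begin{proof}
The two cases are dual, so we assume that $\theta(\eps_k)>0$. Every nonzero quotient of $M$ has $\theta\leq0$, hence $\Hom(M,S_k)=0$. Put $M'=F^+M$ and $\theta'=\theta\circ\phi_k^+$, so that $\theta'(\eps_k)<0$.

Let $N$ be a nonzero proper submodule of $M'$. Let $\widetilde N/N$ be the sum of all copies of $S_k$ in $M'/N$. Since $S_k$ has no self-extensions, $M'/\widetilde N$ contains no copy of $S_k$. Neither does $\widetilde N\subseteq M'$. Therefore, the inclusion $\widetilde N\subseteq M'$ comes from a nonzero submodule of $M$. If $\widetilde N\neq M'$, we get $\theta'(N)\geq\theta'(\widetilde N)>0$. If $\widetilde N=M'$, then $M'/N$ is a nonzero sum of copies of $S_k$, and again $\theta'(N)>0$.
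\end{proof}

\begin{prop}\label{prop:min rule}
Let $M$ be a non-simple attractor module of dimension $d$. Then $(Q',W')$ has a non-simple attractor module of dimension $d'$, where $d'_i=d_i$ for $i\neq k$ and
\begin{equation}\label{eq:min rule}
d_k+d'_k=\min(\inn_k(d),\out_k(d)).
\end{equation}
\end{prop}

\begin{proof}
Since $M$ is stable and not simple, $d$ is not a multiple of $\eps_k$. Stability is an open condition among the forms vanishing on $d$, so we can choose $\theta$ such that $M$ is $\theta$-stable and $\theta(\eps_k)\ne0$. For small $t>0$, the number $(\zeta_d+t\theta)(\eps_k)$ is then nonzero, with a sign $\pm$ independent of $t$. Put $M'=F^\pm M$ and $d'=\phi_k^\pm d$.

By Lemma \ref{lemma:stable mutation}, $M'$ is stable for $(\zeta_d+t\theta)\circ\phi_k^\pm$. Letting $t$ tend to zero, we see that it is semistable for $\zeta_d\circ\phi_k^\pm$. By Lemma \ref{lemma:isometry}, this form is $\zeta_{d'}$ for the quiver $Q'$. Hence $M'$ is an attractor module.

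If the sign is $+$, then $\zeta_d(\eps_k)\geq0$, that is, $\inn_k(d)\leq\out_k(d)$, and $d'_k=\inn_k(d)-d_k$. If it is $-$, then $\out_k(d)\leq\inn_k(d)$ and $d'_k=\out_k(d)-d_k$. This proves \eqref{eq:min rule}.

Finally, suppose that $M'=S_j$. The module $S_k$ is not in the image of $F^\pm$, so $j\neq k$. Then \eqref{eq:min rule} gives $d_k=\min(a_{jk},a_{kj})=0$. Thus $d=\eps_j$, a contradiction.
\end{proof}

\subsection{The main vanishing result}

\begin{thm}\label{thm:attractor}
If $(Q,W)$ is nondegenerate and $Q$ has a reddening sequence, then every attractor module is simple.
\end{thm}

\begin{proof}
Suppose that there is a non-simple attractor module, of dimension $d$. We apply Proposition \ref{prop:min rule} along a reddening sequence. This produces vectors $d=d^{(0)},d^{(1)},\dots,d^{(n)}$ in $\N^{Q_0}$, in which consecutive terms are related by \eqref{eq:min rule}.

Let $x_i$ and $y_i$ be the initial variables and the principal coefficients of the cluster algebra of $Q$. Let $\val$ be the monomial valuation with $\val(x_i)=d_i$ and $\val(y_i)=0$. On a Laurent polynomial, it is the minimum of its values on the monomials that occur. If $f$ and $g$ are ratios of polynomials with positive coefficients, then
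\[
\val(f+g)=\min(\val f,\val g).
\]
Cluster variables are such ratios. Applying $\val$ to an exchange relation therefore gives exactly \eqref{eq:min rule}. By induction, $d_i^{(n)}=\val(x'_i)$, where $(x'_i)$ is the final cluster.

By (R4), we obtain $d^{(n)}_i\leq-d_{\sigma(i)}$ for all $i$. As $d\neq0$, some entry of $d^{(n)}$ is negative. This is a contradiction.
\end{proof}

\section{Exceptional collections from the attractor flow}\label{section:flow}

A potential $W$ is \emph{graded} if it is a finite linear combination of cycles and is homogeneous of degree one for a given $\Z$-grading of the arrows. Then $(X_\theta(Q,d),\tr W)$ is an LG model. Its critical points are the stable representations annihilated by the cyclic derivatives of $W$. Given an auxiliary connected LG model $(P,f)$, we write
\[
\Mc_\theta(Q,d;P)=\MF(X_\theta(Q,d)\times P,\ \tr W+f),
\]
and we omit $P$ when it is a point.

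\subsection{Reflections and Grassmannian flips}\label{section:reflections}
In this subsection, $W$ is a graded potential on an arbitrary quiver $Q$, and $k$ is a vertex without loops. For a family of vector spaces $(M_i)_{i\ne k}$, put
\[
\Ain=\bigoplus_{a\colon i\to k}M_i,\qquad\Aout=\bigoplus_{b\colon k\to j}M_j .
\]
A representation of $Q$ consists of maps $p\colon\Ain\to M_k$ and $q\colon M_k\to\Aout$, together with the maps $r$ attached to the arrows not incident with $k$. The function $\tr W$ depends only on $r$ and on $c=qp$.

Given a pair $(r,c)$, we call a family of subspaces $N=(N_i)_{i\neq k}$ \emph{invariant} if it is preserved by $r$ and $c(N^{\mathrm{in}})\subseteq N^{\mathrm{out}}$. Here $N^{\mathrm{in}}\subseteq\Ain$ and $N^{\mathrm{out}}\subseteq\Aout$ are the subspaces defined by $N$. The invariant families are exactly the restrictions of subrepresentations: a subrepresentation extending $N$ is a choice of $N_k$ with $p(N^{\mathrm{in}})\subseteq N_k\subseteq q^{-1}(N^{\mathrm{out}})$.

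Let $Q'=\widetilde\mu_kQ$, with the premutated potential
\[
W'=[W]+\sum_{a,b}[ba]\,a^*b^* .
\]
Here $[W]$ is obtained from $W$ by replacing each passage $ba$ through $k$ by $[ba]$. The potential $W'$ is graded for $\deg[ba]=\deg a+\deg b$, $\deg a^*=-\deg a$ and $\deg b^*=1-\deg b$. Let $Q''$ be obtained from $Q'$ by deleting the arrows $b^*$. A pair $(r,c)$ and a subspace $K\subseteq\Ain$ define a representation $(r,c,K)$ of $Q''$.

\begin{lemma}\label{lemma:reflection stability}
Suppose that $\theta(\eps_k)>0$, and put $\theta'=\theta\circ\phi_k^+$. A representation of $Q$ with $p$ surjective is $\theta$-semistable if and only if the representation $(r,qp,\ker p)$ of $Q''$ is $\theta'$-semistable.
\end{lemma}

\begin{proof}
Let $N$ be an invariant family. Among the subrepresentations for $Q$ extending $N$, the value of $\theta$ is smallest for $N_k=p(N^{\mathrm{in}})$. Since $\theta'(\eps_k)<0$, among those for $Q''$ the value of $\theta'$ is smallest for $N_k=\ker p\cap N^{\mathrm{in}}$. The two dimension vectors correspond under $\phi_k^+$, so the two minima agree.
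\end{proof}

\begin{lemma}\label{lemma:reflection}
Let $d\in\Z^{Q_0}$ satisfy $d_{i_0}=1$ for some $i_0\neq k$, and suppose that $\theta(\eps_k)>0$. Put $d'=\phi_k^+d$ and $\theta'=\theta\circ\phi_k^+$. If $\theta$ and $\theta'$ are regular for $d$ and $d'$, then
\[
\Mc_\theta(Q,d;P)\simeq\Mc_{\theta'}(Q',d';P).
\]
\end{lemma}

\begin{proof}
In a $\theta$-stable representation of $Q$, the map $p$ is surjective. In a $\theta'$-stable representation of $Q'$ or $Q''$, the map from the space at $k$ to $\Ain$ is injective. In particular, both categories vanish if $d$ or $d'$ has a negative entry. We assume that this is not the case.

The points of $U=X_{\theta'}(Q'',d')$ are triples $(r,c,K)$. The restriction $c|_K$ is a section of the bundle $\Hom(K,\Aout)$ on $U$, and it is transverse to the zero section because $c$ is arbitrary. By Lemma \ref{lemma:reflection stability}, its zero locus is $X_\theta(Q,d)$. The total space $U'$ of the dual bundle is an open subset of $X_{\theta'}(Q',d')$, with the arrows $b^*$ as fibre coordinates. On $U'$, the function $\tr W'$ is the sum of $\tr[W]$ and the function defined by the section. By (MF2),
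\[
\Mc_\theta(Q,d;P)\simeq\MF(U'\times P,\tr W'+f).
\]

By (MF1), it remains to see that every critical point of $\tr W'$ lies in $U'$. At such a point, differentiation with respect to $[ba]$ expresses $a^*b^*$ as a linear combination of paths in $r$ and $c$. Hence, for every invariant family $N$, the arrows $b^*$ send $N^{\mathrm{out}}$ into $K\cap N^{\mathrm{in}}$. So $N$ together with $K\cap N^{\mathrm{in}}$ is a subrepresentation for $Q'$, and $\theta'$ is nonnegative on it. These are the subrepresentations for $Q''$ that minimize $\theta'$. The point is thus semistable for $Q''$, and stable by regularity.
\end{proof}

\begin{lemma}\label{lemma:flip}
Let $d_{i_0}=1$ with $i_0\neq k$. Let $\theta_0$ be a form whose kernel in $\Z^{Q_0}$ is $\Z d+\Z\eps_k$, and suppose that $n=\langle\eps_k,d\rangle$ is nonzero. For $j\geq0$, choose a form $\xi_j$ with $\xi_j(d-j\eps_k)=0$ and $\xi_j(\eps_k)=n$. For small $t>0$, the category $\Mc_{\theta_0-t\xi_0}(Q,d;P)$ has a semiorthogonal decomposition into $\binom{|n|}{j}$ copies of $\Mc_{\theta_0+t\xi_j}(Q,d-j\eps_k;P)$ for each $0\leq j\leq|n|$.
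\end{lemma}

\begin{proof}
We may assume that $d$ has no negative entry. Since $\theta_0(\eps_k)=0$, a representation is $\theta_0$-semistable if and only if $\theta_0\geq0$ on all invariant families. This is an open condition on $(r,c)$, and it does not involve the dimension at $k$. Let $B$ be the variety of pairs $(r,c)$ satisfying it, and put
\[
\mathfrak B=\Bigl[(B\times P)\Big/\Bigl(\Gm\times\prod_{i\neq i_0,k}\GL(d_i)\Bigr)\Bigr].
\]
The function $\tr W+f$ is defined on $B\times P$. We apply Theorem \ref{thm:Jiang} to the universal map $c$ on $\mathfrak B$. Its derived Grassmannians are smooth stacks, since $c$ is arbitrary. They parametrize the $\theta_0$-semistable representations with $p$ surjective, in the case of $\mathfrak G^+_m$, and with $q$ injective, in the case of $\mathfrak G^-_m$.

Consider representations of dimension $d-j\eps_k$. The only subrepresentations on which $\theta_0$ vanishes are those supported at $k$ and those whose quotient is supported at $k$. Therefore, for a small perturbation of $\theta_0$ that is positive (resp. negative) on $\eps_k$, stability means $\theta_0$-semistability together with the surjectivity of $p$ (resp. the injectivity of $q$).

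If $n<0$, then $\Ain$ has rank $|n|$ more than $\Aout$, and $\theta_0-t\xi_0$ is positive on $\eps_k$. The claim follows from Theorem \ref{thm:Jiang} and (MF3). If $n>0$, we use the dual form of that theorem.
\end{proof}

\subsection{Crossing one wall}
For the rest of this section, we make the following hypotheses.

\begin{assumption}\label{assumption}
The potential $W$ is graded, and:
\begin{enumerate}[(1)]
\item $(Q,W)$ is nondegenerate and $Q$ has a reddening sequence;
\item every representation annihilated by the cyclic derivatives of $W$ is nilpotent;
\item we are given a decomposition $Q_0=L\sqcup H$ such that the full subquiver on $H$ is a disjoint union of Dynkin quivers.
\end{enumerate}
\end{assumption}

We call $d\in\N^{Q_0}$ \emph{admissible} if $d|_L\neq0$ and $d_i\leq1$ for all $i\in L$. We write $|d|$ for the sum of its entries.

Let $d$ be admissible and $\theta$ regular for $d$. The \emph{attractor flow} is the ray
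\[
\theta_s=\theta+s\zeta_d,\qquad s\geq0.
\]
After a small perturbation of $\theta$, which does not change $X_\theta(Q,d)$, we may and do assume that
\begin{equation}\label{eq:general}
\text{the kernel of $\theta_s$ in $\Z^{Q_0}$ has rank at most two for all $s\geq 0$.}
\end{equation}
Indeed, if $d,e,e'$ are linearly independent, the forms $\theta$ whose ray meets the annihilator of $d,e,e'$ lie in a proper subspace of the annihilator of $d$. There are only countably many such subspaces.

We call $s$ \emph{critical} if $\theta_s$ is not regular. Each $0<e<d$ has $\theta(e)\neq0$, so $\theta_s(e)$ vanishes for at most one $s$. Hence there are finitely many critical values.

\begin{prop}\label{prop:wall}
Let $s$ be critical and $t>0$ small. The category $\Mc_{\theta_{s-t}}(Q,d;P)$ has a finite semiorthogonal decomposition into $\Mc_{\theta_{s+t}}(Q,d;P)$ and categories of the following two forms:
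\begin{enumerate}[(a)]
\item $\Mc_{\eta}(Q,e;X_{\eta'}(Q,e')\times P)$, where $e$ and $e'$ are admissible and $e+e'=d$;
\item $\Mc_{\eta}(Q,e;P)$, where $e$ is admissible and $e<d$.
\end{enumerate}
Here $\eta$ and $\eta'$ are regular, and $X_{\eta'}(Q,e')$ is equipped with the function $\tr W$.
\end{prop}

\begin{proof}
If every $\theta_s$-semistable representation of dimension $d$ is stable, then the moduli space does not change at $s$ and there is nothing to prove. So we assume that a strictly semistable representation exists.

Let $\Lambda$ be the kernel of $\theta_s$ in $\Z^{Q_0}$. It has rank two, and it contains a vector $0<e<d$. Since $\theta(e)\neq0$, we have $\zeta_d(e)\neq0$. Therefore, the kernel of $\zeta_d$ on $\Lambda$ is $\Z d$. We distinguish two cases.

\smallskip
\emph{Case 1: restriction to $L$ is injective on $\Lambda$.} The vectors $e|_L$ and $(d-e)|_L$ are nonzero, have entries $0$ and $1$, and have disjoint supports. Their span contains exactly four vectors with entries $0$ and $1$. Hence $e$ and $e'=d-e$ are the only elements of $\Lambda$ strictly between $0$ and $d$. Both are admissible, and $\theta_s$ is regular for both. We label them so that $\langle e,e'\rangle=\zeta_d(e)<0$.

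Let $Y\subseteq R_d$ be the $\theta_s$-semistable locus. Let $S_e$ and $S_{e'}$ be the loci in $Y$ of representations with a subrepresentation of dimension $e$ and $e'$, respectively. The stable locus is $Y\setminus S_{e'}$ for $\theta_{s-t}$ and $Y\setminus S_e$ for $\theta_{s+t}$. Each of the two loci is the only Harder--Narasimhan stratum in $Y$ that is unstable for the corresponding form. They are thus closed Kempf--Ness strata, for the cocharacter $\lambda$ that rescales the summand $\C^e$ of $\C^d=\C^e\oplus\C^{e'}$ and for its inverse. Their common centre $Z$ is the product of the $\theta_s$-stable loci in $R_e$ and $R_{e'}$. The conormal weights are equal to one, and
\[
\operatorname{codim}S_e=\sum_{i,j}a_{ij}e_ie'_j-\sum_ie_ie'_i,\qquad
\operatorname{codim}S_{e'}=\sum_{i,j}a_{ij}e'_ie_j-\sum_ie_ie'_i .
\]
In particular, $\operatorname{codim}S_{e'}-\operatorname{codim}S_e=-\langle e,e'\rangle>0$, and Theorem \ref{thm:BFK} applies to $Y\times P$.

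Both $e$ and $e'$ have an entry equal to $1$, so the centralizer of $\lambda$ is $\lambda(\Gm)\times G_e\times G_{e'}$. Each weight subcategory is therefore equivalent to $\Mc_{\theta_s}(Q,e;X_{\theta_s}(Q,e')\times P)$. This has the form (a).

\smallskip
\emph{Case 2: restriction to $L$ is not injective on $\Lambda$.} The restriction to $L$ of an element of $\Lambda$ is now a multiple of $d|_L$. So exactly one stable factor of a strictly semistable representation is nonzero on $L$. Any other stable factor $E$ is an indecomposable representation of a Dynkin subquiver on $H$. Its dimension vector $u$ is a root, hence primitive, and $\Lambda=\Z d+\Z u$.

We claim that a sequence of premutations, at vertices of $H$ where the current form is positive, transforms $u$ into a vector $\eps_x$, where $x$ has no loops. Suppose that $E$ is not simple, and let $k$ be a sink of its support. Then $S_k\subseteq E$, so $\theta_s(\eps_k)\geq0$. The inequality is strict, since $\eps_k\notin\Lambda$. We premutate at $k$. No new arrow has both ends in the support of $E$, because $k$ is a sink there. The full subquiver on that support is simply reflected at $k$, and $\phi_k^+u$ is the dimension vector of the Bernstein--Gelfand--Ponomarev reflection of $E$. This reflection is indecomposable, and it is semistable for $\theta_s\circ\phi_k^+$ by Lemma \ref{lemma:reflection stability}. So we can repeat the construction.

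On a connected Dynkin quiver, a suitable sequence of reflections at sinks takes any indecomposable representation to a simple one. We follow such a sequence until the support shrinks, and then start again on the smaller support. This proves the claim.

Let $Q'$ be the resulting quiver and $\phi$ the composite of the maps $\phi_k^+$. Then $\phi u=\eps_x$, and $\phi$ does not change the coordinates in $L$. By Lemma \ref{lemma:isometry},
\[
n=\langle\eps_x,\phi d\rangle_{Q'}=\zeta_d(u)\neq0 .
\]
Put $\xi_0=\zeta_d$. For $j\geq1$, choose a form $\xi_j$ with $\xi_j(d-ju)=0$ and $\xi_j(u)=n$. For small $t$, the form $\theta_s\pm t\xi_j$ remains positive at the successive premutation vertices. It is also regular for $d-ju$ at every stage, because an element of $\Lambda$ lying strictly between $0$ and this vector differs from one of them by a nonzero multiple of $u$.

We now use Lemma \ref{lemma:reflection} to pass from $Q$ to $Q'$, apply Lemma \ref{lemma:flip} at the vertex $x$, and use Lemma \ref{lemma:reflection} again to return to $Q$. This decomposes $\Mc_{\theta_{s-t}}(Q,d;P)$ into $\binom{|n|}{j}$ copies of $\Mc_{\theta_s+t\xi_j}(Q,d-ju;P)$. The component with $j=0$ is $\Mc_{\theta_{s+t}}(Q,d;P)$. The others are zero or have the form (b).
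\end{proof}

\subsection{The exceptional collections}

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{assumption} holds. If $d$ is admissible and $\theta$ is regular for $d$, then $\Mc_\theta(Q,d)$ has a full exceptional collection.
\end{thm}

\begin{proof}
We prove this more generally for
\[
\MF\bigl(X_{\theta^1}(Q,d^1)\times\dots\times X_{\theta^m}(Q,d^m),\ \tr W+\dots+\tr W\bigr),
\]
where each $d^l$ is admissible and $\theta^l$ is regular for $d^l$. We use induction on $N=\sum_l(|d^l|-1)$. If $N=0$, the product is a point, since $Q$ has no loops. The category is then $\Dc^b(\C)$.

Otherwise, we may assume that $|d^1|\geq2$. Put $d=d^1$, and let $P$ be the product of the other factors, which we may assume to be nonempty. We perturb $\theta=\theta^1$ so that \eqref{eq:general} holds, and we apply Proposition \ref{prop:wall} at all critical values. Each component of the form (a) or (b) has a smaller value of $N$, so it has a full exceptional collection. The only remaining component is $\Mc_{\theta_s}(Q,d;P)$ for $s\gg0$.

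A representation that is $\theta_s$-stable for all large $s$ is $\zeta_d$-semistable. By Assumption \ref{assumption}(2), a critical point of $\tr W$ on $X_{\theta_s}(Q,d)$ is therefore an attractor module. It is not simple, since $|d|\geq2$. By Theorem \ref{thm:attractor}, there is no such point. So the function on $X_{\theta_s}(Q,d)\times P$ has no critical point either, and the remaining component vanishes by (MF1).
\end{proof}

\begin{remark}\label{rem:missing}
Theorem \ref{thm:attractor} shows that the end of the flow causes no difficulty for any dimension vector. Admissibility is used to control the walls. Without it, the flow may meet walls containing representations $E^{\oplus a}\oplus F^{\oplus b}$ with $a,b\geq2$, whose local models include moduli spaces of generalized Kronecker quivers. We do not know how to decompose the categories across such walls. The general decompositions for stacks in \cite{BPT26} concern quasi-symmetric situations, which these are not.
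\end{remark}

\section{Graded quiver varieties and quiver Grassmannians}\label{section:applications}

In both applications, the quiver has a distinguished vertex $\infty$, and $d_\infty=1$. We take $\theta(\eps_x)=-1$ for $x\neq\infty$ and $\theta(\eps_\infty)=|d|-1$. This form is regular. A representation is $\theta$-stable if and only if it has no nonzero subrepresentation vanishing at $\infty$. We let $H$ be the set of vertices where $d\geq2$.

\subsection{Graded quiver varieties}
Let $\Gamma$ be a finite graph with vertex set $I$. For an oriented edge $h$, we write $\bar h$ for its reverse, and we fix signs with $\epsilon(\bar h)=-\epsilon(h)$. Let $V$ and $F$ be $I\times\Z$-graded vector spaces of dimensions $v$ and $w$. We consider maps
\[
x_h\colon V_{i,p}\to V_{j,p-1}\quad(h\colon i\to j),\qquad
\alpha\colon F_{i,p}\to V_{i,p-1},\qquad\beta\colon V_{i,p}\to F_{i,p-1}.
\]
Such a tuple is \emph{stable} if $\ker\beta$ contains no nonzero graded subspace preserved by the $x_h$. The variety $\Mf(v,w)$ is the quotient by $\prod\GL(V_{i,p})$ of the set of stable solutions of
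\[
\mu=\sum_h\epsilon(h)x_{\bar h}x_h+\alpha\beta=0 .
\]
The differential of $\mu$ is surjective at stable solutions, and $\Mf(v,w)$ is smooth \cite[Sections 2 and 4]{Nak01a}.

Suppose that $w$ is concentrated in degree $0$. Stability forces $V$ to lie in positive degrees, so $\alpha=0$. Choose $\ell$ such that $V$ lies in degrees $1,\dots,2\ell$. Let $Q$ be the quiver with vertex set $(I\times\{1,\dots,2\ell\})\sqcup\{\infty\}$ and the following arrows: the arrows $x_h$, an arrow $\omega\colon(i,p)\to(i,p+2)$ whenever both ends exist, and $w_{i,0}$ arrows $\beta\colon(i,1)\to\infty$. Put
\[
W=\sum\epsilon(h)\,\omega\,x_{\bar h}x_h ,
\]
where the sum runs over all such $3$-cycles in $Q$. We give degree one to the arrows $\omega$ and degree zero to the others.

\begin{lemma}\label{lemma:triple}
The pair $(Q,W)$ satisfies conditions (1) and (2) of Assumption \ref{assumption}.
\end{lemma}

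\begin{proof}
The derivatives with respect to the arrows $x_h$ give the relations $\omega x_h=x_h\omega$. Here a path is read as zero if it leaves the allowed range of degrees. As $\omega^\ell=0$, every path containing $\ell$ arrows $\omega$ lies in the Jacobian ideal. The remaining paths have bounded length, which proves (2).

No cycle passes through $\infty$. Modulo the relations, a cycle can be written as $\omega^mu_p$, where $m\geq1$ and $u_p$ is a path of $2m$ arrows $x_h$ starting in degree $p$. This is cyclically equivalent to $\omega^{m-1}u_p\omega$, which equals $\omega^mu_{p-2}$ modulo the relations. After finitely many such steps, the path leaves the allowed range. Hence $(Q,W)$ is rigid, and so it is nondegenerate.

Let $\Delta$ be the acyclic quiver on $I\times\{0,1\}$ with an arrow $(i,1)\to(j,0)$ for each oriented edge $i\to j$. We identify $(i,2r)$ with $((i,1),r)$ and $(i,2r-1)$ with $((i,0),r)$. Then $Q\setminus\{\infty\}$ becomes the triangle product of $\Delta$ with the linearly oriented quiver of type $\mathsf A_\ell$. Since $\infty$ is a sink, $Q$ has a reddening sequence by (R3) and (R2).
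\end{proof}

\begin{thm}\label{thm:graded}
If $w$ is concentrated in one degree and $v$ is almost thin on $\widehat\Gamma$, then $\Dc^b(\operatorname{coh}\Mf(v,w))$ has a full exceptional collection.
\end{thm}

\begin{proof}
After a shift, we may assume that the degree is $0$. Let $d=(v,1)$, and let $Y$ be the moduli space of stable tuples $(x,\beta)$, with no equation imposed. Then $\mu$ is a section of a vector bundle on $Y$, transverse to the zero section, with zero locus $\Mf(v,w)$. The total space $U$ of the dual bundle is the open subset of $X_\theta(Q,d)$ on which $(x,\beta)$ is stable. The function defined by $\mu$ on $U$ is $\tr W$.

At a critical point of $\tr W$ on $X_\theta(Q,d)$, the map $\omega$ commutes with the $x_h$. Its image lies in degrees at least $3$, so it is killed by $\beta$. The image is thus a subrepresentation vanishing at $\infty$. By stability, $\omega=0$, and the point lies in $U$. By (MF1) and (MF2), we conclude that
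\[
\Dc^b(\operatorname{coh}\Mf(v,w))\simeq\Mc_\theta(Q,d).
\]
As $v$ is almost thin, $H$ spans a union of Dynkin quivers and $d$ is admissible. The result follows from Lemma \ref{lemma:triple} and Theorem \ref{thm:main}.
\end{proof}

Now let $w$ be arbitrary, and let $w^p$ be its part of degree $p$. All our maps lower the degree, so they preserve the filtration by degrees. Hence $\Mf(v,w)$ is itself a graded tensor product variety in the sense of \cite{Nak11,Can26}, for the sequence $(w^p)$. We let $\Gm$ act on it by rescaling $x$, $\alpha$ and $\beta$ simultaneously.

\begin{cor}\label{cor:tensor}
If $v$ is almost thin, then $\Dc^b(\operatorname{coh}[\Mf(v,w)/\Gm])$ has an infinite full exceptional collection, unless $\Mf(v,w)$ is empty.
\end{cor}

\begin{proof}
The variety is projective over its affine quotient, which the action contracts to a point. So every point has a limit as $t\to0$, and the Bia{\l}ynicki-Birula strata form a Kempf--Ness stratification of the whole variety. By \cite[Theorem 2.10 and Amplification 2.11]{HL15}, the equivariant derived category has a semiorthogonal decomposition with one copy of $\Dc^b(\operatorname{coh}Z)$ for each fixed component $Z$ and each weight in $\Z$.

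Up to base change in $V$, the action rescales the degree $p$ part of $F$ by $t^{-p}$. By \cite[Lemma 3.2]{Nak01b}, the fixed locus is the disjoint union of the products $\prod_p\Mf(v^p,w^p)$ with $\sum_pv^p=v$. Each $v^p$ is almost thin, so each factor has a full exceptional collection by Theorem \ref{thm:graded}. Box products give one on the product, and hence on each of its components.
\end{proof}

\subsection{Quiver Grassmannians of rigid representations}
Let $\Delta$ be an acyclic quiver, with indecomposable injective representations $I_i$. Let $M$ be a representation with $\Ext^1(M,M)=0$. Take a minimal injective coresolution
\[
0\longrightarrow M\longrightarrow I^0\xrightarrow{\ f\ }I^1\longrightarrow0,\qquad
I^0=\bigoplus_kI_{i_k},\quad I^1=\bigoplus_lI_{j_l}.
\]
The component $f_{lk}\colon I_{i_k}\to I_{j_l}$ is a linear combination of nontrivial paths from $j_l$ to $i_k$. Let $Q$ be obtained from $\Delta$ by adding a vertex $\infty$ and arrows $\beta_k\colon i_k\to\infty$ and $\gamma_l\colon\infty\to j_l$. Put
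\[
W=\sum_{k,l}\beta_kf_{lk}\gamma_l .
\]
We give degree one to the arrows $\gamma_l$ and degree zero to the others.

\begin{lemma}\label{lemma:framed}
Every nontrivial path from $\infty$ to $\infty$ lies in the ideal generated by the cyclic derivatives of $W$. Moreover, $(Q,W)$ satisfies conditions (1) and (2) of Assumption \ref{assumption}.
\end{lemma}

\begin{proof}
The paths from $\infty$ to $\infty$ that do not pass through $\infty$ in between span a space that we identify with $\Hom(I^0,I^1)$. The derivatives with respect to the $\gamma_l$ and the $\beta_k$ place the subspaces $\End(I^1)f$ and $f\End(I^0)$ in the ideal. The quotient of $\Hom(I^0,I^1)$ by their sum is $\Ext^1(M,M)=0$. This proves the first claim.

Every cycle of $Q$ passes through $\infty$, so $(Q,W)$ is rigid. All sufficiently long paths visit $\infty$ twice, so (2) holds. We also see that every map $I^0\to I^1$ is radical. Hence $I^0$ and $I^1$ have no common summand, and $Q$ has no $2$-cycles.

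It remains to find a reddening sequence. Let $T=\bigoplus T_i$ be a cluster-tilting object in the cluster category of $\Delta$. Choose a triangle $M\to T^0\to T^1\to\Sigma M$ with $T^0,T^1\in\operatorname{add}T$, and write
\[
[T^0]-[T^1]=\sum_ig_i[T_i].
\]
Let $Q_T$ be the quiver with an arrow $i\to j$ for each irreducible map $T_j\to T_i$, together with $g_i$ arrows $i\to\infty$ if $g_i>0$, and $-g_i$ arrows $\infty\to i$ if $g_i<0$. For $T=\bigoplus I_i$, this is $Q$.

When $T$ is mutated at $k$, the full subquiver $Q_T\setminus\{\infty\}$ is mutated at $k$ \cite{BMR08}. By \cite[Section 3]{DK08}, the coefficient $g_k$ changes sign. For $i\neq k$, the coefficient $g_i$ becomes $g_i+a_{ik}g_k$ if $g_k\geq0$, and $g_i+a_{ki}g_k$ if $g_k\leq0$. So the whole quiver $Q_T$ is mutated at $k$.

The object $M$ lies in $\operatorname{add}T$ for some cluster-tilting object $T$, and all such objects are related by mutations \cite[Proposition 3.5]{BMRRT06}. For this $T$, we have $g\geq0$, so $\infty$ is a sink of $Q_T$. The quiver $Q_T\setminus\{\infty\}$ is mutation equivalent to $\Delta$. By (R1) and (R2), $Q_T$ has a reddening sequence, and by (R1) so does $Q$.
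\end{proof}

\begin{thm}\label{thm:grassmannian}
Let $M$ be a rigid representation of an acyclic quiver $\Delta$. If $e$ or $\dimv M-e$ is almost thin, then $\Dc^b(\operatorname{coh}\Gr_e(M))$ has a full exceptional collection.
\end{thm}

\begin{proof}
Duality identifies $\Gr_e(M)$ with a Grassmannian of dimension vector $\dimv M-e$ for the opposite quiver. So we may assume that $e$ is almost thin. Put $d=(e,1)$.

For a representation $N$ of $\Delta$, the maps $\beta_k$ amount to a morphism $N\to I^0$, and the pair $(N,\beta)$ is stable exactly when this morphism is injective. The moduli space of stable pairs is thus the smooth variety $Y=\Gr_e(I^0)$. Composition with $f$ is a section of the bundle with fibres $\Hom(N,I^1)$, and its zero scheme is $\Gr_e(M)$. Let $\chi$ be the Euler form of $\Delta$. The dimension of $Y$ minus the rank of this bundle is $\chi(e,\dimv M-e)$. Since $M$ is rigid, $\Gr_e(M)$ is empty or smooth of this dimension \cite{CR08}. Hence the section is transverse to the zero section.

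The total space $U$ of the dual bundle is open in $X_\theta(Q,d)$, and the section defines the function $\tr W$ on it. Consider a critical point of $\tr W$ on $X_\theta(Q,d)$. By Lemma \ref{lemma:framed}, the subrepresentation of $N$ generated by the images of the $\gamma_l$ is killed by all the $\beta_k$. By stability, it is zero. So $\gamma=0$, and the point lies in $U$. By (MF1) and (MF2), we obtain
\[
\Dc^b(\operatorname{coh}\Gr_e(M))\simeq\Mc_\theta(Q,d).
\]
We conclude by Lemma \ref{lemma:framed} and Theorem \ref{thm:main}.
\end{proof}

The following example shows that rigidity cannot be weakened to genericity, even when the quiver Grassmannian is smooth.

\begin{example}\label{example:cubic}
Let $\Delta$ have three arrows from $1$ to $2$. Let $M$ be a general representation of dimension $(3,3)$, given by matrices $A_1,A_2,A_3$. The vector $e=(1,2)$ is almost thin, and $\Gr_e(M)$ is the smooth plane cubic
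\[
\{[z]\in\mathbb P^2\mid\det(A_1z,A_2z,A_3z)=0\}.
\]
It has no exceptional objects. The proof of Theorem \ref{thm:grassmannian} fails at Lemma \ref{lemma:framed}, because $\Ext^1(M,M)\neq0$.
\end{example}

\end{document}
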